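\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title[Finite unions of arbitrary convex sets]{The Lefschetz theorem for finite unions of arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
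Let $C$ be a union of finitely many convex subsets of a Hausdorff topological vector space, with no topological condition on these subsets. We prove that every compact map $f:C\to C$ has a Lefschetz number, and has a fixed point when this number is not zero. This removes the closedness hypothesis from a theorem of Cauty. We also prove that $C$ has the sheaf cohomology of a finite polyhedron, and that it is an ANR of finite homotopy type when the ambient space is metrizable and locally convex.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff. A continuous map into a space $X$ is \emph{compact} if some compact subset of $X$ contains its image. For a compact map $f:X\to X$, we write $\La(f)$ for the Lefschetz number, in Leray's sense, of the endomorphism that $f$ induces on rational Alexander--Spanier cohomology, whenever this number exists.

Throughout, $E$ is a real topological vector space, $C_1,\dots,C_n$ are \emph{arbitrary} nonempty convex subsets of $E$, and $C=C_1\cup\dots\cup C_n$. Our main result is the following.

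\begin{theo}
For every compact map $f:C\to C$, the number $\La(f)$ is defined. If $\La(f)\ne0$, then $f$ has a fixed point.
\end{theo}

Fixed point theory on finite unions of compact convex subsets of a locally convex space goes back to Leray; see Nussbaum \cite{Nu}. The closest earlier result is the theorem of Cauty \cite{Ca3}, which is Theorem 1 under the additional hypothesis that every $C_i$ is closed in $C$. His papers \cite{Ca2,Ca4} go in other directions, namely locally equiconnected spaces and maps with a compact iterate.

In \cite{Ca3}, closedness allows $C$ to be compared with the nerve of the $C_i$. This comparison fails in general. For example, $\R^d\sm\{0\}$ is the union of two disjoint convex sets, determined by the sign of the first nonzero coordinate. (See \cite{KP} for the combinatorics of such unions in $\R^d$.) One cannot pass to closures either, since $C\cap\ov{C_i}$ need not be convex and $f$ need not extend to $\ov C$.

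We replace the $C_i$ by all the closed convex sets obtained from $E$ by intersections and by the operations $F\mapsto\ov{C_i\cap F}$, repeated transfinitely. This family may be infinite. The main observation is that it is well-quasi-ordered, by the theorem of Nash-Williams and Laver on infinite trees \cite{NW,La}. Labelled trees are used in a related way to classify finite partitions of a space in descriptive set theory; see \cite{Se}. The observation leads to the following description of $C$, in which $H^*$ is sheaf cohomology.

\begin{theo}
There is a finite polyhedron $T$ such that $H^*(C;R)\cong H^*(T;R)$, naturally in the coefficient ring $R$. If $E$ is metrizable and locally convex, then $C$ is an ANR and is homotopy equivalent to $T$.
\end{theo}

We deduce Theorem 1 from a coincidence theorem in the manner of Eilenberg and Montgomery \cite{EM}. An \emph{$R$-Vietoris map} is a closed continuous surjection whose fibres are compact and have the $R$-cohomology of a point.

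\begin{theo}
Let $X$ be an open subset of $C$, let $v:\Gamma\to X$ be an $\Fp$-Vietoris map, where $p$ is prime, and let $w:\Gamma\to X$ be a compact map. Then the endomorphism $(v^*)^{-1}w^*$ of $H^*(X;\Fp)$ has finite rank. If its Lefschetz number is not zero, then $v(\gamma)=w(\gamma)$ for some $\gamma\in\Gamma$.

If $X=C$ and $v$ is a $\Z$-Vietoris map, the same conclusions hold with rational coefficients.
\end{theo}

Taking a graph for $\Gamma$ extends Theorem 1 to compact upper semicontinuous maps with compact $\Z$-acyclic values. For proper open subsets of $C$ we make no claim with rational coefficients.

The argument of \cite{Ca3} rests on the theory of algebraic ANRs \cite{Ca1}. We borrow from Cauty the idea of approximating by chain maps instead of continuous maps, and of using a coarse and a fine cover to build them, but we use none of his results. The approximation needed for a single convex set is proved here modulo $p$ by the classical method of cyclic powers (Lemmas 8 and 9), and we claim no novelty for that case. No reduction to metrizable spaces is needed.

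\section{Preliminaries}

A \emph{gauge} on $E$ is a continuous subadditive function $\nu\ge0$ with $\nu(0)=0$ and $\nu(tx)\le\nu(x)$ for $|t|\le1$. Once a gauge is chosen, distances refer to the pseudometric $\nu(x-y)$, and $B(Y,\ep)$ is the open $\ep$-neighbourhood of a point or set $Y$. The gauges form a directed family which defines the topology of $E$. Hence, if a compact set $K$ is covered by open subsets of $E$, there are a gauge and an $\ep>0$ such that each $B(y,\ep)$, $y\in K$, lies in one of them. Balls need not be convex, but every convex combination satisfies
\begin{equation}\label{conv}
\nu\Big(\sum t_ix_i-y\Big)\le\sum\nu(x_i-y).
\end{equation}

We use sheaf cohomology with constant coefficients because $C$ need not be paracompact. It agrees with Alexander--Spanier and \v Cech cohomology on paracompact spaces. Let $A^*(Y;R)$ be the complex of global sections of the Godement resolution of the constant sheaf $R$. It is a contravariant functor of $Y$, and restriction to a subspace is surjective. The following standard facts hold without paracompactness \cite[Chapters II and IV]{Br}.

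\begin{itemize}
\item[(H1)] Homotopic maps induce the same homomorphism.
\item[(H2)] If $K\su Y$ is compact, then $H^*(K)=\varinjlim H^*(U)$, where $U$ runs over the neighbourhoods of $K$.
\item[(H3)] A map $g:Y'\to Y$ induces an isomorphism if, for every $y\in Y$, the constants identify $\varinjlim_{U\ni y}H^*(g^{-1}U;R)$ with $R$.
\item[(H4)] If $Y=Y_1\cup Y_2$ with $Y_1,Y_2$ closed, then $A^*(Y)$ maps quasi-isomorphically to the kernel of the difference map $A^*(Y_1)\oplus A^*(Y_2)\to A^*(Y_1\cap Y_2)$.
\end{itemize}
By (H2) and (H3), an $R$-Vietoris map $v:\Gamma\to X$ induces an isomorphism $H^*(Y;R)\to H^*(v^{-1}Y;R)$ for every $Y\su X$.

Chains have coefficients in $\Fp$, and \emph{chain maps preserve augmentations}. We write $\Ch(N)$ for the oriented chains of a simplicial complex $N$, $S(Y)$ for singular chains, and $\|c\|$ for the support of a singular chain. Simplices are identified with their sets of vertices.

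Let $A(Y)$ be the chain complex dual to $A^*(Y;\Fp)$. If $Y'\su Y$, then $A(Y')$ is a subcomplex of $A(Y)$. A chain map $\psi:\Ch(N)\to A(Y)$ induces $\psi^*:H^*(Y)\to H^*(N)$. The method of acyclic models gives a natural chain map $S(Y)\to A(Y)$. For finite $N$ we thus obtain $\iota:\Ch(N)\to A(|N|)$. By (H4) and induction, $\iota$ restricts to a quasi-isomorphism $\Ch(N')\to A(|N'|)$ for every subcomplex $N'$. We use it to identify $H^*(|N|)$ with $H^*(N)$.

Let $(P_\si)_{\si\in N}$ be a family of subcomplexes of a chain complex $P$, increasing with $\si$. A chain map or chain homotopy $\Ch(N)\to P$ is \emph{carried} by this family if it sends each $\si$ into $P_\si$. When $P_\si$ is $S(Y_\si)$ or $A(Y_\si)$, we say that it is carried by the sets $Y_\si$.

\begin{lem}
Let $N$ be finite, and let $u:P\to P'$ be a chain map which restricts to quasi-isomorphisms $P_\si\to P'_\si$ between two such families. Then composition with $u$ is a bijection on carried homotopy classes of carried chain maps.
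\end{lem}

\begin{proof}
The graded linear maps sending each $\si$ into $P_\si$ form a subcomplex of $\operatorname{Hom}(\Ch(N),P)$. The skeleta of $N$ give it a finite filtration whose quotients are products of shifts of the $P_\si$. So $u$ induces a quasi-isomorphism to the corresponding complex for $P'$. Take homology in degree zero, and note that neither $u$ nor a homotopy changes augmentations.
\end{proof}

\begin{lem}
Let $D\su E$ be convex, let $D\su Y\su\ov D$, and let $U\su E$ be open. Then $H^*(\ov D\cap U;R)\to H^*(Y\cap U;R)$ is an isomorphism. In particular, $Y$ is acyclic if it is nonempty.
\end{lem}

\begin{proof}
Let $y\in Y\cap U$. For every gauge and every $\ep>0$, the set $D\cap B(y,\ep)$ is nonempty, and by \eqref{conv} it contracts linearly to a point within $D\cap B(y,2\ep)$. By (H1) and (H3), the inclusion $D\cap U\to Y\cap U$ induces an isomorphism. The same applies with $\ov D$ in place of $Y$.
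\end{proof}

Two singular simplices $s,s'$ of $E$ have a \emph{join} $s*s'$, of dimension $\dim s+\dim s'+1$, given by $((1-t)u,tu')\mapsto(1-t)s(u)+ts'(u')$. Extend it bilinearly to the augmented complex, with the generator of degree $-1$ as unit. Then
\begin{equation}\label{join}
\pa(c*c')=\pa c*c'+(-1)^{\deg c+1}c*\pa c'.
\end{equation}

Finally, we use the commutativity of the Leray trace \cite{GD}: if $a$ and $b$ are graded linear maps in opposite directions, the Lefschetz number of $ab$ is defined if and only if that of $ba$ is, and the two are then equal.

\section{A property of finite unions of convex sets}

Let $\cF$ be the smallest family of subsets of $E$ that contains $E$ and is stable under arbitrary intersections and under the $n$ operations $F\mapsto\ov{C_i\cap F}$. Its members are closed and convex.

\begin{lem}
For every sequence $F_1,F_2,\dots$ in $\cF$, there are $i<j$ with $F_j\su F_i$.
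\end{lem}

\begin{proof}
We use the following case of Laver's theorem \cite[Theorem 2.2]{La}. \emph{Let $t_1,t_2,\dots$ be rooted trees of any cardinality, without infinite branches, whose nodes are labelled from a fixed finite set. Then there are $i<j$ and an injection $t_i\to t_j$ preserving the labels and the tree order.}

Put $C_0=E$, and let $t$ be such a tree, labelled from $\{0,\dots,n\}$. By well-founded recursion, attach to each node $u$, with label $i(u)$, the set
$$
F(t,u)=\ov{C_{i(u)}\cap\bigcap\nolimits_{u'}F(t,u')},
$$
where $u'$ runs over the children of $u$ and an empty intersection means $E$. Let $F(t)$ be the set attached to the root. The sets $F(t)$ include $E$. They are stable under the operations defining $\cF$, as one sees by joining trees at a new root. So every member of $\cF$ has the form $F(t)$.

Note that $F(t,u)\su F(t,u')$ whenever $u'$ is a descendant of $u$. Let $e:t\to t'$ be an injection as in Laver's theorem. We show by induction that $F(t',e(u))\su F(t,u)$. If $u'$ is a child of $u$, then $e(u')$ equals or descends from a child $u''$ of $e(u)$, so
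$$F(t',u'')\su F(t',e(u'))\su F(t,u').$$
As $u$ and $e(u)$ have the same label, the claim follows. Hence $F(t')\su F(t)$, and Laver's theorem gives the lemma.
\end{proof}

Thus $\cF$ has no strictly increasing sequence and no infinite antichain. Every subfamily therefore has finitely many maximal members, and each of its members lies in one of them. In particular, \emph{the union of any subfamily of $\cF$ is closed}.

Let $\cM$ be the set of nonempty $M\in\cF$ in which some $C_i\cap M$ is dense, ordered by inclusion. Lemma 2 applies to $Y=C\cap M$ and $\ov D=M$ for every $M\in\cM$. For $x\in E$, let $F(x)$ be the smallest member of $\cF$ containing $x$, and put
$$O(x)=\{y\in E: F(x)\su F(y)\}.$$

\begin{lem}
The set $O(x)$ is an open neighbourhood of $x$. If $x\in C$, then $F(x)\in\cM$.
\end{lem}

\begin{proof}
The complement of $O(x)$ is the union of the members of $\cF$ that miss $x$, so it is closed. If $x\in C_i$, then $\ov{C_i\cap F(x)}$ is a member of $\cF$ that contains $x$ and lies in $F(x)$. It therefore equals $F(x)$.
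\end{proof}

\begin{defi}
A \emph{nested cover} of a compact set $K\su C$ is an open cover $(V_a)_{a\in I}$ of the space $K$, indexed by a finite set $I\su K$, such that $a\in V_a\su O(a)$, and such that $F(a)$ and $F(b)$ are comparable whenever $V_a\cap V_b\ne\emptyset$.
\end{defi}

For a simplex $\si$ of the nerve of a nested cover, let $F_\si$ be the largest of the sets $F(a)$, $a\in\si$. It belongs to $\cM$ and increases with $\si$. The next construction resembles that of the stratified covers in \cite[Lemme 5]{Ca3}.

\begin{lem}
Every open cover $\cW$ of a compact set $K\su C$ has a nested refinement.
\end{lem}

\begin{proof}
Start with $K_0=K$, and suppose that a nonempty compact set $K_j$ has been defined. Finitely many sets $O(x)$, $x\in K_j$, cover it. So there is a finite set $\cM_j$ of pairwise incomparable values of $F$ on $K_j$ such that every value of $F$ on $K_j$ contains one of them. If $M\in\cM_j$, then $F(y)=M$ for all $y\in K_j\cap M$. The compact sets $K_j\cap M$ are thus disjoint.

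Cover each $K_j\cap M$ by finitely many open neighbourhoods $V_a$ of points $a\in K_j\cap M$. Take them so small that:
\begin{itemize}
\item $V_a$ lies in a member of $\cW$, and $\ov{V_a}\su O(a)$;
\item sets associated with different $M\in\cM_j$ are disjoint;
\item $V_a$ misses every $V_b$ from an earlier stage for which $a\notin\ov{V_b}$.
\end{itemize}
If $V_a$ meets an earlier $V_b$, then $a\in O(b)$, so $F(b)\su F(a)$. Let $K_{j+1}$ be the part of $K_j$ not yet covered.

Each member of $\cM_{j+1}$ strictly contains a member of $\cM_j$. If no $K_j$ were empty, K\"onig's lemma would give a strictly increasing sequence in $\cF$. So the construction stops, and it yields a nested cover.
\end{proof}

For an ordered set $\cE$, let $|\cE|$ be the polyhedron whose simplices are the finite chains of $\cE$.

\begin{lem}
The polyhedron $|\cM|$ has the homotopy type of a finite polyhedron.
\end{lem}

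\begin{proof}
The upward closed subsets of $\cM$ satisfy the descending chain condition. Indeed, given $\cE_1\supsetneq\cE_2\supsetneq\cdots$, any choice of $M_i\in\cE_i\sm\cE_{i+1}$ would contradict Lemma 3.

If the lemma fails, take a minimal upward closed $\cE$ such that $|\cE|$ is not of finite homotopy type. It is nonempty. It is not directed downwards, since $|\cE|$ would then be contractible. Choose $M_1,M_2\in\cE$ with no common lower bound in $\cE$, and put $\cE_i=\{M\in\cE:M\not\su M_i\}$. These are proper upward closed subsets. Every finite chain of $\cE$ lies in one of them, because its least element does. So $|\cE|$ is the union of the subcomplexes $|\cE_1|$ and $|\cE_2|$, with intersection $|\cE_1\cap\cE_2|$. These three have finite homotopy type by minimality. Hence so has $|\cE|$, a contradiction.
\end{proof}

\begin{lem}
We have $H^*(C;R)\cong H^*(|\cM|;R)$, naturally in $R$.
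\end{lem}

\begin{proof}
For a downward closed $\cD\su\cM$, put
$$C_\cD=\{x\in C:F(x)\in\cD\}=C\cap\textstyle\bigcup\cD.$$
This set is closed in $C$, the assignment $\cD\mapsto C_\cD$ preserves unions and intersections, and $C_\cM=C$. Let $L^*(\cD)$ be the total complex of the double complex
$$
L^{j,q}(\cD)=\prod_{M_0\subsetneq\dots\subsetneq M_j\ \text{in}\ \cD}A^q(C\cap M_0;R),
$$
whose first differential is the simplicial coboundary, formed using restrictions. Constants define a map from the simplicial cochains of $|\cD|$ to $L^*(\cD)$. It is a quasi-isomorphism, since every $C\cap M_0$ is acyclic. Restriction defines a map $A^*(C_\cD;R)\to L^*(\cD)$. Let $Z^q(\cD)$ be the cohomology of its cone. Both maps are natural in $R$, so it suffices to show that $Z^q(\cD)=0$ for all $q$ and $\cD$.

This is clear if $\cD$ is empty. It also holds if $\cD$ has a largest element $M$, since $|\cD|$ and $C_\cD=C\cap M$ are then both acyclic. The complexes $L^*$ form short exact Mayer--Vietoris sequences. Together with (H4), they give exact sequences
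$$
Z^{q-1}(\cD_1\cap\cD_2)\to Z^q(\cD_1\cup\cD_2)\to Z^q(\cD_1)\oplus Z^q(\cD_2).
$$
We have $Z^q=0$ for $q<-1$. Suppose that $Z^{q-1}$ vanishes on all downward closed sets. Then the sets on which $Z^q$ vanishes are stable under finite unions. By Lemma 3, every $\cD$ is a finite union of downward closed sets having a largest element. Hence $Z^q=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemmas 6 and 7 give the first assertion. For the second, give $E$ a metric $\rho$ with convex balls. If $M\in\cM$ meets an open convex set $Q$, then $C\cap M\cap Q$ has a dense convex subset. Dugundji's extension formula \cite{Du}, with its points chosen in this subset, shows that $C\cap M\cap Q$ is an absolute retract. It is therefore contractible, and induction on skeleta gives the following.

\smallskip\noindent
$(*)$ Let each vertex $a$ of a complex $N$ be given a point $x_a\in C$ and a radius $r_a>0$, with $F(x_a)$ and $F(x_b)$ comparable for adjacent $a,b$. Then there is a map $g:|N|\to C$ such that, for every simplex $\si$,
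$$g(|\si|)\su\bigcup_{a\in\si}F(x_a)\ \cap\ \conv\bigcup_{a\in\si}B_\rho(x_a,r_a).$$

Let $C$ be closed in a metric space $(Z,d)$. For $x\in C$, choose $\delta(x)>0$ with $C\cap B_d(x,2\delta(x))\su O(x)$, and put $W_x=B_d(x,\delta(x))$. If $W_x$ meets $W_y$ and $\delta(y)\le\delta(x)$, then $y\in O(x)$. So $F(x)$ and $F(y)$ are comparable whenever $W_x$ meets $W_y$.

Let $W=\bigcup W_x$. For $z\in W\sm C$, choose $x(z)$ among the $x$ with $z\in W_x$, so that $d(z,x(z))$ is at most twice the infimum of $d(z,x)$ over these $x$. Take a locally finite open cover $(V_a)$ of $W\sm C$ and points $z_a\in W\sm C$ with
$$V_a\su W_{x(z_a)}\cap B_d(z_a,d(z_a,C)/2).$$
Let $\kappa$ be a canonical map to its nerve, and apply $(*)$ with $x_a=x(z_a)$ and $r_a=d(z_a,C)$. If $x\in C$ and $z\in V_a$, then $r_a\le d(z_a,x)<2d(z,x)$. If moreover $2d(z,x)<\delta(x)$, then $d(z_a,x_a)\le2d(z_a,x)$. Since the balls of $\rho$ are convex, $g\kappa(z)\to x$ as $z\to x$. Thus $g\kappa$ extends to a retraction $W\to C$, and $C$ is an ANR.

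Consequently $C$ has an open cover $\cW$ such that $\cW$-close maps into $C$ are homotopic \cite{Hu}. Now take $(Z,d)=(C,\rho)$, and require also that $C\cap B_\rho(x,3\delta(x))$ lie in a member of $\cW$. Take a locally finite open cover of $C$ by sets $V_a\su W_{x_a}$, with nerve $N$ and canonical map $\kappa$, and apply $(*)$ with $r_a=\delta(x_a)$. Looking at the largest radius in each simplex shows that $g\kappa$ is $\cW$-close to the identity.

Let $\mu:|N|\to|\cM|$ be the simplicial map $a\mapsto F(x_a)$. Choose $h:|\cM|\to C$ sending each simplex with largest vertex $M$ into the contractible set $C\cap M$. The maps $h\mu$ and $g$ have a common contractible carrier, so $h\mu\kappa\simeq g\kappa\simeq\mathrm{id}$. Conversely, $\mu\kappa$ sends $C\cap M$ into the cone $|\{M'\in\cM:M'\su M\}|$, because $V_a\su O(x_a)$. These cones carry both $\mu\kappa h$ and the identity, which are therefore homotopic.
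\end{proof}

\section{Proof of the fixed point theorems}

Fix a prime $p$. Coefficients are in $\Fp$ unless stated otherwise, and each lemma holds for any gauge. We first show that, on a set covered by a given number of balls, homology of high degree dies in a small neighbourhood.

\begin{lem}
Let $F$ be convex, and let $Y\su F$ be covered by $m\ge1$ balls $B(a_k,\delta)$. Put $Y'=F\cap B(Y,2p\delta)$. Then the map $H_j(Y)\to H_j(Y')$ of singular homology is zero for $j>2m$.
\end{lem}

\begin{proof}
In this proof cohomology is singular. Let $G=\Z/p$, write $H_G^*$ for Borel cohomology, and let $t\in H^2(BG)$ be nonzero. No power of $t$ vanishes.

We recall Steenrod's computation \cite[Chapters VII and VIII]{SE}. Let $P$ be a finite polyhedron, let $(b_i)$ be a homogeneous basis of $H^*(P)$, and let $G$ permute the factors of $P^p$ cyclically. The image of the restriction to the diagonal
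$$H_G^*(P^p)\to H^*(BG)\otimes H^*(P)$$
is generated over $H^*(BG)$ by the total powers $D(b_i)$. For $b$ of degree $q$, the class $D(b)$ has degree $pq$. It equals $\omega_q\otimes b$ plus terms whose second factor has degree greater than $q$, and $\omega_q\in H^{(p-1)q}(BG)$ is not a zero divisor.

It follows that
\begin{equation}\label{st}
\text{if $0\ne b\in H^j(P)$ and $t^e\otimes b$ is in this image, then $j+2e\ge pj$.}
\end{equation}
Indeed, write $t^e\otimes b=\sum c_iD(b_i)$ with all terms of degree $j+2e$, and let $q$ be the least degree of a $b_i$ with $c_i\ne0$. The component of the sum in $H^*(BG)\otimes H^q(P)$ is nonzero. So $q=j$, and $j+2e\ge pq=pj$.

Suppose that $H_j(Y)\to H_j(Y')$ is not zero. Then there are a finite polyhedron $P$, a map $g:P\to Y$ and a class $x\in H^j(Y')$ with $b=g^*x\ne0$. Define $\lambda:P\to\R^m$ by $\lambda(y)=(\nu(g(y)-a_k))_k$. Consider the invariant open subsets of $P^p$
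\begin{align*}
U&=\{(y_1,\dots,y_p):\nu(g(y_r)-g(y_s))<2\delta\text{ for all }r,s\},\\
V&=\{(y_1,\dots,y_p):\text{the }\lambda(y_r)\text{ are not all equal}\}.
\end{align*}
They cover $P^p$: outside $V$, all the $g(y_r)$ lie in the same ball $B(a_k,\delta)$.

The set $V$ maps equivariantly to the unit sphere in the orthogonal complement of the diagonal of $(\R^m)^p$. This is a free $G$-sphere of dimension less than $e=(p-1)m$. Hence $t^e$ vanishes in $H_G^*(V)$.

By \eqref{conv}, the average $\mu(y_1,\dots,y_p)=\frac1p\sum g(y_r)$ is an invariant map $U\to Y'$. The class $t^e\mu^*x\in H_G^*(U)$ vanishes on $U\cap V$, so it extends to $P^p$ by the Mayer--Vietoris sequence. Its restriction to the diagonal is $t^e\otimes b$. Now \eqref{st} gives $j\le2m$.
\end{proof}

For a simplex $\si$ of the nerve of a family $(U_a)$, put $U_\si=\bigcap_{a\in\si}U_a$.

\begin{lem}
Let $K$ be a compact subset of a convex set $F$, and let $\ep>0$. There are a finite family $(U_a)$ of open subsets of $E$ covering $K$, with nerve $N$, and a chain map $\ph:\Ch(N)\to S(F)$ such that $\|\ph(\si)\|\su B(y,3\ep)$ whenever $y\in U_\si$.
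\end{lem}

\begin{proof}
Assume $K\ne\emptyset$, and partition it into sets $L_1,\dots,L_d$ of diameter less than $\ep$. For $s\su\{1,\dots,d\}$ and $0\le i\le d$, put
$$
L_s=\bigcup_{k\in s}L_k,\qquad\delta_i=(4p+1)^{i-d}\ep,\qquad Y_s^i=F\cap B(L_s,\delta_i).
$$
Cover $K$ by $m$ balls of radius $\delta_0$, and let $r=2m+1$. Each $Y_s^i$ is covered by $m$ balls of radius $2\delta_i$. By Lemma 8,
\begin{equation}\label{van}
H_j(Y_s^i)\to H_j(Y_s^{i+1})\quad\text{is zero for $j\ge r$ and $i<d$.}
\end{equation}

Cover $K$ by finitely many balls $U_a=B(a,\delta_0/2r)$ with $a\in K$. Let $N$ be their nerve, and let $N_s$ be the full subcomplex on the vertices in $L_s$. Order the vertices, and let $\ph$ send each simplex of the $r$-skeleton to the affine simplex with the same vertices. By \eqref{conv}, $\ph$ maps $\Ch(N_s^{(r)})$ into $S(Y_s^0)$.

We extend $\ph$ to chain maps $\Ch(N_s)\to S(Y_s^{|s|})$ by induction on the cardinality $|s|\ge1$. It is already defined on
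$$N'_s=N_s^{(r)}\cup\bigcup_{s'\subsetneq s}N_{s'},$$
with values in $S(Y_s^{|s|-1})$. The quotient $\Ch(N_s)/\Ch(N'_s)$ is a complex of vector spaces concentrated in degrees greater than $r$. So $\Ch(N'_s)$ has a linear complement in $\Ch(N_s)$ with a homogeneous basis of the form $\{h_\alpha,l_\beta,\pa l_\beta\}$, where $\pa h_\alpha\in\Ch(N'_s)$. Put $\ph(l_\beta)=\ph(\pa l_\beta)=0$. The cycle $\ph(\pa h_\alpha)$ has degree at least $r$. By \eqref{van} it bounds a chain of $Y_s^{|s|}$, which we take as $\ph(h_\alpha)$. Different sets $s$ involve different new simplices, so these extensions are compatible.

Given $\si$, let $s$ be the smallest set with $\si\in N_s$. For $y\in U_\si$, we have $\|\ph(\si)\|\su B(L_s,\ep)\su B(\si,2\ep)\su B(y,3\ep)$.
\end{proof}

We next make these approximations respect all the sets $F(y)$ at once.

\begin{lem}
Let $K\su C$ be compact, let $\cW$ be an open cover of $K$, and let $\ep>0$. There are a nested cover $(V_a)$ of $K$ refining $\cW$, with $V_a\su B(a,\ep)$ and with nerve $N$, and a chain map $\ph:\Ch(N)\to S(E)$ carried by the sets $F_\si\cap B(\si,\ep)$.
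\end{lem}

\begin{proof}
An \emph{$\ep$-approximation} of a compact set $L\su E$ consists of a finite family $(U_a)$ of open subsets of $E$ covering $L$, and a chain map $\chi$ from the chains of its nerve to $S(E)$, such that
$$\|\chi(\si)\|\su F(y)\cap B(y,\ep)\quad\text{for all }y\in U_\si.$$
Call $L$ \emph{good} if it has an $\ep$-approximation for every $\ep>0$.

If $L_1$ and $L_2$ have $\ep$-approximations $\chi_1$ and $\chi_2$, then $L_1\cup L_2$ has a $2\ep$-approximation. To see this, take the disjoint union of the two families. Its nerve lies in the join of the two nerves, and we put $\chi(\si_1*\si_2)=\chi_1(\si_1)*\chi_2(\si_2)$, where either $\si_i$ may be empty. This is a chain map by \eqref{join}. The condition on supports follows from \eqref{conv} and the convexity of $F(y)$. In particular, finite unions of good sets are good.

We claim that every compact subset $L$ of a set $O(x)$ is good. Otherwise, Lemma 3 lets us choose a counterexample with $F(x)$ maximal. Let $\ep>0$. Apply Lemma 9 to $L\cap F(x)\su F(x)$ with $\ep/3$, and intersect the resulting open sets with $O(x)$. Since $F(x)\su F(y)$ for $y\in O(x)$, this gives an $\ep$-approximation of $L\cap F(x)$. It is also an $\ep$-approximation of a compact neighbourhood $L_1$ of $L\cap F(x)$ in $L$.

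Let $L_2$ be the closure of $L\sm L_1$. Every $y\in L_2$ satisfies $F(y)\supsetneq F(x)$. Now $L_2$ is a finite union of compact sets, each contained in some $O(y)$ with $y\in L_2$. It is therefore good, by maximality. So $L$ has a $2\ep$-approximation for every $\ep$, a contradiction. This proves the claim.

It follows that every compact set is good. Take an $\ep$-approximation of $K$. By Lemma 5, there is a nested cover $(V_a)$ refining $\cW$, with $V_a\su B(a,\ep)$, so fine that the union of the members meeting $V_a$ lies in some $U_{\pi(a)}$. If $b$ is a vertex of a simplex $\si$ of its nerve, then $b\in U_{\pi(\si)}$. Thus $\pi$ is simplicial, and $\ph=\chi\pi_\#$ satisfies $\|\ph(\si)\|\su F(b)\cap B(b,\ep)$.
\end{proof}

The chains just constructed need not lie in $C$. The next lemma moves them into $C$ and identifies their effect on cohomology.

\begin{lem}
Let $K\su X\su C$, with $K$ compact and $C\cap B(K,7\ep)\su X$. There are a nested cover $(V_a)$ of $K$ with $V_a\su B(a,\ep)$, a canonical map $\kappa:K\to|N|$ to its nerve, and a chain map $\psi:\Ch(N)\to A(X)$ carried by the sets $X\cap B(\si,\ep)$, such that $\kappa^*\psi^*$ is the restriction $H^*(X)\to H^*(K)$.
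\end{lem}

\begin{proof}
Take $(V_a)$ and $\ph$ from Lemma 10, and view $\ph$ as a map into $A(E)$. By Lemmas 1 and 2, there is a chain map $\psi$ carried by the sets $C\cap F_\si\cap B(\si,\ep)$ and joined to $\ph$ by a homotopy carried by the sets $F_\si\cap B(\si,\ep)$.

Fix $z\in H^q(X)$. Since $K$ is compact, $z|K=h^*z_0$ for some map $h$ of $K$ into an open subset $Q$ of a Euclidean space and some $z_0\in H^q(Q)$. As $E$ is completely regular, $h$ extends to a map $U\to Q$, where $U$ is an open neighbourhood of $K$ in $E$. By (H2), we may assume that $z=h^*z_0$ on $X\cap U$.

Choose a gauge $\nu'\ge\nu$, with balls $B'$, and $0<\ep'\le\ep$, such that for every $y\in K$ the ball $B'(y,3\ep')$ lies in $U$ and is mapped by $h$ into a convex subset of $Q$. Repeat the construction for $\nu'$ and $\ep'$, with a nested cover $(V'_a)$ refining $(V_a)$. This gives $N'$, $\kappa'$, $\ph'$ and $\psi'$. Let $\pi:N'\to N$ be a simplicial map with $V'_a\su V_{\pi(a)}$. Then $\pi\kappa'\simeq\kappa$.

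We first compare $\psi\pi_\#$ with $\psi'$. Each vertex $a$ of $N'$ lies in $O(\pi(a))\cap B(\pi(a),\ep)$. So $F_{\pi(\si)}\su F_\si$ for $\si\in N'$. If $a\in\si$, then $\ph\pi_\#$ sends the faces of $\si$ to chains in $F_\si\cap B(a,4\ep)$, and $\ph'$ sends them to chains in $F_\si\cap B(a,3\ep)$. The prism formula
$$
[a_0,\dots,a_j]\longmapsto\sum_{i=0}^j(-1)^i\,\ph\pi_\#[a_0,\dots,a_i]*\ph'[a_i,\dots,a_j]
$$
therefore gives a homotopy between $\ph\pi_\#$ and $\ph'$ carried by the sets $F_\si\cap B(K,7\ep)$. These sets then also carry a homotopy between $\psi\pi_\#$ and $\psi'$. By Lemma 2 and the injectivity in Lemma 1, so do their intersections with $C$, which lie in $X$. Hence $\kappa^*\psi^*z=\kappa'^*\psi'^*z$.

Let $\ell:|N'|\to Q$ be affine on simplices, with $\ell(a)=h(a)$ at the vertices. The convex sets $\conv h(B'(\si,\ep'))\su Q$ carry both $h_\#\psi'$ and $\ell_\#\iota$. These chain maps are therefore homotopic, and $\psi'^*z=\ell^*z_0$. Finally, $\ell\kappa'$ is linearly homotopic to $h|K$ in $Q$. Thus $\kappa'^*\psi'^*z=z|K$.
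\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $K\su X$ be a compact set containing $w(\Gamma)$, and let $\bar w:\Gamma\to K$ be induced by $w$. Choose a gauge and $\ep>0$ with $C\cap B(K,7\ep)\su X$. By Lemma 11,
\begin{equation}\label{fac}
(v^*)^{-1}w^*=(v^*)^{-1}(\kappa\bar w)^*\psi^*.
\end{equation}
This endomorphism factors through $H^*(N)$, so it has finite rank.

Suppose that $v$ and $w$ have no coincidence. Each $y\in K$ lies outside the compact set $w(v^{-1}y)$. Since $v$ is closed, $y$ has a neighbourhood in $E$ that contains both $v(\gamma)$ and $w(\gamma)$ for no $\gamma$. We may therefore choose the gauge and $\ep$ above so that, in addition,
\begin{equation}\label{gap}
\nu(v(\gamma)-w(\gamma))\ge2\ep\quad\text{for all }\gamma\in\Gamma.
\end{equation}

Put $\Gamma_\si=v^{-1}(X\cap B(\si,\ep))$, and let $N_\si$ be the smallest subcomplex of $N$ whose polyhedron contains $\kappa\bar w(\Gamma_\si)$. Then $\si\notin N_\si$. Otherwise, some $\gamma\in\Gamma_\si$ would satisfy $w(\gamma)\in V_a\su B(a,\ep)$ for every $a\in\si$. Since $v(\gamma)\in B(a,\ep)$ for some $a\in\si$, this contradicts \eqref{gap}.

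The maps $v_\#:A(\Gamma_\si)\to A(X\cap B(\si,\ep))$ are quasi-isomorphisms. Lemma 1 gives $\xi:\Ch(N)\to A(\Gamma)$, carried by the $\Gamma_\si$, with $v_\#\xi\simeq\psi$. Applied to $\iota$, it then gives $\theta:\Ch(N)\to\Ch(N)$ with $\theta(\si)\in\Ch(N_\si)$ and $\iota\theta\simeq(\kappa\bar w)_\#\xi$. Thus
$$\theta^*=\psi^*(v^*)^{-1}(\kappa\bar w)^*.$$
The matrix of $\theta$ has zero diagonal. By Hopf's trace formula, $\theta^*$ has Lefschetz number zero. By \eqref{fac} and commutativity of the trace, so has $(v^*)^{-1}w^*$. This proves the first part.

Now let $X=C$, and let $v$ be a $\Z$-Vietoris map. By the universal coefficient theorem for compact spaces, $v$ is also a Vietoris map over $\Q$ and over every $\Fp$. By Theorem 2, the graded group $H^*(C;\Z)$ is finitely generated, and $H^*(C;R)=H^*(C;\Z)\otimes R$ for $R=\Q$ and for $R=\Fp$ with $p$ large. The endomorphisms $(v^*)^{-1}w^*$ commute with change of coefficients. So the rational Lefschetz number is an integer whose residue modulo each large $p$ is the Lefschetz number over $\Fp$. If this integer is not zero, apply the first part to a large prime that does not divide it.
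\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $K\su C$ be a compact set containing $f(C)$, and let $f_K:K\to K$ be the restriction of $f$. By commutativity of the trace, in either cohomology theory, $f$ has a Lefschetz number if and only if $f_K$ has, and the two are equal. Sheaf and Alexander--Spanier cohomology agree on $K$, so $\La(f)$ may be computed in sheaf cohomology. Now apply Theorem 3 with $\Gamma=X=C$, $v=\mathrm{id}$ and $w=f$.
\end{proof}

The same commutativity extends Theorem 1 to any set $X\su E$ and any continuous $f:X\to X$ whose image lies in a compact set covered by finitely many convex subsets of $X$. In particular, the theorem holds for compact maps of locally finite unions of arbitrary convex sets. It fails for countable unions, even compact ones in $\R^3$. Kinoshita's contractible continuum without the fixed point property \cite{Ki} consists of a disc and of vertical walls over its boundary and over a spiral. With a square disc and a polygonal spiral, it is a countable union of rectangles.

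\end{document}
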